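\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\hH}{{\mathcal H}}
\newcommand{\oO}{{\mathcal O}}
\newcommand{\p}{\partial}
\newcommand{\Sbar}{\overline{\mathbf S}}
\newcommand{\muCZ}{\mu_{\operatorname{CZ}}}
\numberwithin{equation}{section}

\title[Compactness for nicely embedded curves]{Compactness for Nicely Embedded
Holomorphic Curves via the Poincar\'e--Hopf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wendl's compactness theorem for holomorphic curves in
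$\RR\times M$ whose projections to the $3$--manifold $M$ are embedded. The main
step is that a suitable piece of such a curve lying near an orbit has Euler
characteristic equal to the number of its intersections with that orbit. This
excludes nodes, constant components, branched covers of trivial cylinders and
singular points of the projection in one stroke, and it requires only that the
projections be immersed. The proof uses no asymptotic intersection theory,
normal Chern numbers or asymptotic constraints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

The compactness theorem of Symplectic Field Theory \cite{BEHWZ} provides limits
for sequences of punctured holomorphic curves, but says little about how
singular those limits can be. Nodes, constant components and multiple covers may
all occur, and they are the usual obstacles to transversality. Wendl
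\cite{Wendl} discovered that these obstacles disappear for curves in the
symplectization of a $3$--manifold $M$ that project to embedded surfaces in~$M$.
The leaves of the finite energy foliations of Hofer, Wysocki and Zehnder
\cite{HWZfol} are curves of this kind, and his theorem describes how they can
break.

The aim of this paper is to derive that theorem from a single count. The
projection of such a curve is transverse to the vector field $X$ that generalizes
the Reeb field. Suppose a piece $P$ of it stays near an orbit $\gamma$ of~$X$.
The radial vector field pointing away from $\gamma$ can be projected along $X$
to a vector field on~$P$, whose zeros are the points where $P$ crosses~$\gamma$.
Each has index $+1$, so if $\p P$ is suitably placed, the Poincar\'e--Hopf
theorem gives
\begin{equation}
\label{eqn:idea}
\chi(P)=\#(P\cap\gamma)\ge 0 .
\end{equation}
A piece that collapses to a constant component, or to a cover of a trivial
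cylinder with branch points, would have $\chi<0$. A piece that collapses to a
node or to a singular point of the projection would be an annulus or a disk
crossing $\gamma$ at least twice. Thus none of these can occur. It then remains
to order the sheets of a covering by height, and to compare the slopes of
disjoint curves on a torus.

We state the results in \S\ref{subsec:results} and compare the argument with
earlier work in \S\ref{subsec:discussion}. The standard facts we need are
collected in \S\ref{sec:buildings} and \S\ref{sec:local}. Formula
\eqref{eqn:idea} is proved in \S\ref{sec:radial}, and the theorems in
\S\ref{sec:proofs}.

\subsection{Setup and main results}
\label{subsec:results}

Our conventions follow \cite{Wendl}. A \emph{stable Hamiltonian structure}
$\hH=(\xi,X,\omega,J)$ on a closed oriented $3$--manifold $M$ consists of a
cooriented plane field~$\xi$, a closed $2$--form $\omega$ that is nondegenerate
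on~$\xi$, a vector field $X$ that spans $\ker\omega$ and whose flow
$\varphi_X^t$ preserves~$\xi$, and an $\omega$--compatible complex structure $J$
on~$\xi$. We call $\hH$ \emph{nondegenerate} if all periodic orbits of $X$,
including multiple covers, are nondegenerate. The $m$--fold cover of an orbit
$\gamma$ is written~$\gamma^m$. An orbit is \emph{even} or \emph{odd} according
to the parity of its Conley--Zehnder index, and a double cover of an odd
hyperbolic orbit is called \emph{bad}.

Extend $J$ to an $\RR$--invariant almost complex structure $\tilde J$ on
$\RR\times M$ by setting $\tilde J\p_a=X$, where $a$ is the coordinate
on~$\RR$. A \emph{finite energy surface} is a proper $\tilde J$--holomorphic map
$\tilde v=(b,v):\dot\Sigma\to\RR\times M$ with finite energy in the sense of
\cite{BEHWZ}, where $\dot\Sigma$ is a closed connected Riemann surface with
finitely many points removed, possibly none. It is \emph{nicely embedded} if its
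projection $v:\dot\Sigma\to M$ is an embedding. The \emph{trivial cylinder} over
a $T$--periodic orbit $x$ is the map $(s,t)\mapsto(Ts,x(Tt))$ on
$\RR\times S^1$, where $S^1=\RR/\ZZ$.

A holomorphic building determines a graph, with a vertex for each connected
component and an edge for each node or breaking orbit. A breaking orbit is
\emph{trivial} if removing its edge splits off a part of the graph consisting
only of trivial cylinders, and \emph{nontrivial} otherwise.

\begin{defn}
\label{defn:nice}
A holomorphic building is \emph{nicely embedded} if:
\begin{enumerate}
\item there are no nodes;
\item every component is a trivial cylinder or is nicely embedded;
\item the projections to $M$ of any two components are disjoint or agree up to
parametrization;
\item each nontrivial breaking orbit is even, and is either simply covered or
doubly covered and bad.
\end{enumerate}
\end{defn}

\begin{thm}[Wendl {\cite[Theorem~1]{Wendl}}]
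\label{thm:main}
Let $\hH_k=(\xi_k,X_k,\omega_k,J_k)$ be stable Hamiltonian structures on $M$
that converge in $C^\infty$ to a nondegenerate one, $\hH=(\xi,X,\omega,J)$. Let
$\tilde u_k=(a_k,u_k):\dot\Sigma\to\RR\times M$ be nicely embedded
$\tilde J_k$--holomorphic finite energy surfaces that converge, in the sense of
\cite{BEHWZ}, to a stable $\tilde J$--holomorphic building~$\tilde u$. Then
$\tilde u$ is nicely embedded.
\end{thm}

No genericity is assumed, and the genus and index are arbitrary. The first half
of our proof does not use the injectivity of~$u_k$, so it also gives the
following.

\begin{thm}
\label{thm:immersed}
In the setting of Theorem~\ref{thm:main}, assume only that the maps $u_k$ are
immersions. Then $\tilde u$ has no nodes, each of its components is a trivial
cylinder or has an immersed projection, and each nontrivial breaking orbit is
even.
\end{thm}

\subsection{Discussion}
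\label{subsec:discussion}

The proof in \cite{Wendl} attaches asymptotic constraints to the punctures,
defines a constrained normal Chern number for buildings, and expresses it as a
sum of nonnegative contributions from nontrivial components, constant
subbuildings and trivial subbuildings. The trivial subbuildings are the hard
case. They are controlled by three results from Siefring's intersection theory
\cite{Sie11}, which rest on his formula for the difference of two ends
\cite{Sie08}. Later treatments of the restrictions on breaking orbits, by Fish
and Siefring \cite[Lemma~3.6]{FS} and by Cioba and Wendl \cite{CW} through a
local adjunction formula, also use that theory. Here all of this is replaced by
\eqref{eqn:idea} and a remark about curves on a torus. The only asymptotic input
is the formula for a single end, with the usual bound on its winding number.

Several ideas are borrowed. Lemma~\ref{lemma:touch} is the standard use of
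positivity of intersections in this subject, as in \cite{HWZfol,Wendl}. The
height function in Lemma~\ref{lemma:injective} comes from Wendl's argument
against multiple covers, and he too compares winding numbers across a region
that avoids an orbit \cite[\S7]{Wendl}. The conclusions of
Lemma~\ref{lemma:torus} follow from Siefring's results; our proof is the
classical argument about boundary slopes of embedded surfaces. Computing the
Euler characteristic of a surface transverse to a flow from an auxiliary vector
field is also a known device, see Dehornoy and Rechtman \cite{DR}, and it is
close in spirit to the count of zeros in \cite{HWZ2}. For planes, compactness
results that use winding numbers in place of embeddedness were obtained by
Hryniewicz \cite{Hry}. What we add is the local formula \eqref{eqn:idea} and its
application to every degenerating part of the domain. We have not found
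Theorem~\ref{thm:immersed} stated in the literature.

\section{Holomorphic buildings in symplectizations}
\label{sec:buildings}

Let $\pi:TM\to\xi$ be the projection along~$X$. For a finite energy surface
$\tilde v=(b,v)$, the Cauchy--Riemann equation makes $\pi Tv$ complex linear. At
each point, therefore, either $\pi Tv$ is an isomorphism, so that $v$ is
immersed and transverse to~$X$, or $\pi Tv=0$ and $v$ is not immersed. We call
$\tilde v$ \emph{trivial} if $\pi Tv\equiv0$, and \emph{nontrivial} otherwise.
The following facts are standard when the asymptotic orbits are nondegenerate;
see \cite{HWZ2} and \cite[\S5.1]{Sie11}.
\begin{itemize}
\item If $\tilde v$ is nontrivial, then $\pi Tv$ has finitely many zeros.
\item If $\tilde v$ is trivial, it is constant or a holomorphic branched cover
of a trivial cylinder. In the second case it has at least two punctures, and if
its domain is a twice punctured sphere, it is itself a trivial cylinder.
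\end{itemize}

We need only part of the definitions of buildings and their convergence from
\cite{BEHWZ}. The domain of the limit $\tilde u$ gives a compact connected
oriented surface $\Sbar$, together with a finite union $\Theta\subset\Sbar$ of
disjoint circles. These are the \emph{boundary circles}, which form $\p\Sbar$,
one \emph{nodal circle} for each node, and one \emph{breaking circle} for each
breaking orbit. A breaking circle joins a positive puncture of one level to a
negative puncture of the next. The components $\dot S_i$ of
$\Sbar\setminus\Theta$ are the domains of the components of~$\tilde u$, with
nodal points removed. The projection $u:\Sbar\setminus\Theta\to M$ extends to a
continuous map $\bar u:\Sbar\to M$, which is constant on each nodal circle and
parametrizes a periodic orbit on each of the other circles.

Stability requires $\chi(\dot S_i)<0$ for constant components. Together with the
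facts above, this gives:
\begin{equation}
\label{eqn:stable}
\begin{minipage}{0.82\textwidth}
\emph{Every trivial component has $\chi(\dot S_i)\le0$, with equality only for a
trivial cylinder that carries no nodal point.}
\end{minipage}
\end{equation}

Let $\overline\Sigma$ be the compactification of $\dot\Sigma$ by a circle at
each puncture, and $\bar u_k:\overline\Sigma\to M$ the continuous extension
of~$u_k$. Convergence provides orientation preserving homeomorphisms
$\Sbar\to\overline\Sigma$, which are diffeomorphisms away from $\Theta$ and
which we omit from the notation, such that
\begin{itemize}
\item $\bar u_k\to\bar u$ uniformly on $\Sbar$;
\item on each $\dot S_i$, suitable $\RR$--translates of $\tilde u_k$ converge to
$\tilde u$ in $C^\infty_{\mathrm{loc}}$.
\end{itemize}

Finally, we recall positivity of intersections in its simplest form
\cite[Appendix~E]{MS}. If two embedded holomorphic disks in an almost complex
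$4$--manifold meet at an interior point, then either they coincide near that
point, or the intersection is isolated and has positive index. In the second
case, all sufficiently small perturbations of the disks still intersect.

\section{Behavior near an orbit}
\label{sec:local}

Let $\gamma$ be a simply covered periodic orbit of~$X$, or a short open segment
of any orbit. Give $M$ the metric in which $X$ is a unit normal to $\xi$ and
which restricts to $\omega(\cdot,J\cdot)$ on~$\xi$. A unitary trivialization
$\Phi$ of $\xi|_\gamma$ and the exponential map give coordinates
$$
(\vartheta,\zeta)\in I\times\{\zeta\in\CC : |\zeta|<\epsilon\}
$$
on an open set $N\supset\gamma$, where $I$ is $S^1$ or an interval. In these
coordinates $\gamma=\{\zeta=0\}$. Along~$\gamma$, the field $\p_\vartheta$ is a
constant positive multiple of~$X$, we have $\xi=\ker d\vartheta$, and
$d\zeta|_\xi$ is complex linear. We take $\epsilon$ so small that
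$d\vartheta(X)$ has a positive lower bound on~$N$, and call $N$ a \emph{tube}
around~$\gamma$.

Let $\tilde v=(b,v)$ be a nontrivial finite energy surface, and write
$h=\zeta\circ v$ wherever $v$ takes values in~$N$. Since the zeros of $\pi Tv$
are isolated, $h$ does not vanish on any open set.

\begin{lemma}
\label{lemma:point}
Suppose $v(p)\in\gamma$, and let $z$ be a holomorphic coordinate centered
at~$p$. Then the Taylor expansion of $h$ has the form
$$
h(z)=cz^\ell+O(|z|^{\ell+1}),\qquad c\ne0,\quad \ell\ge1 ,
$$
and $\ell=1$ if and only if $v$ is immersed at~$p$.
\end{lemma}

\begin{proof}
The $1$--form $d\zeta\circ\tilde J-i\,d\zeta$ vanishes at all points of
$\RR\times\gamma$, so $|\bar\p h|\le C|h|$ near~$p$. By the similarity principle
\cite[\S2.3]{MS}, $h(z)=g(z)z^\ell$ with $g$ continuous and $g(0)\ne0$. As $h$
is smooth, this gives the expansion. The last claim follows from
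$dh(p)=d\zeta\circ\pi Tv(p)$.
\end{proof}

We call $\ell$ the \emph{order} of~$p$. The counterpart at a puncture is the
asymptotic formula of \cite{HWZ1,Mora}, in the form given in \cite{Sie08},
together with the bound on winding numbers of asymptotic eigenfunctions from
\cite[\S3]{HWZ2}.

\begin{prop}
\label{prop:end}
Suppose $\tilde v$ has a positive or negative puncture asymptotic to a
nondegenerate orbit~$\gamma^m$. There are coordinates $(s,t)$ near the puncture,
with $t\in S^1$ and $s\to\pm\infty$ according to its sign, that are asymptotic
with all derivatives to holomorphic cylindrical coordinates and in which
$$
v(s,t)=(mt,h(s,t)),\qquad h(s,t)=e^{\sigma s}\big(e(t)+r(s,t)\big).
$$
Here $\pm\sigma<0$, the loop $e:S^1\to\CC$ is nowhere zero, and $r\to0$ with all
derivatives. The winding number $w$ of $e$ satisfies
\begin{equation}
\label{eqn:winding}
\begin{aligned}
2w&\le\muCZ^\Phi(\gamma^m) &&\text{at a positive puncture,}\\
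2w&\ge\muCZ^\Phi(\gamma^m) &&\text{at a negative puncture.}
\end{aligned}
\end{equation}
\end{prop}

We call $(m,w)$ the \emph{slope} of the end. We will also use that even orbits
are hyperbolic, and that $\muCZ^\Phi(\gamma^m)=m\,\muCZ^\Phi(\gamma)$ if
$\gamma$ is hyperbolic; see e.g.\ \cite[\S2.1]{HN}.

\section{The radial vector field}
\label{sec:radial}

On a tube~$N$, write $\zeta=\zeta_1+i\zeta_2$ and let
$R=\zeta_1\p_{\zeta_1}+\zeta_2\p_{\zeta_2}$. Since $d\vartheta(R)=0$ and
$d\vartheta(X)>0$, the length of $\pi R$ is comparable to~$|\zeta|$. Wherever
$v$ is immersed and takes values in~$N$, we define a vector field $V$ on its
domain by
$$
\pi Tv\,(V)=\pi R\circ v .
$$
It vanishes exactly at the points that $v$ maps to~$\gamma$.

\begin{lemma}
\label{lemma:transverse}
In the situation of Lemma~\ref{lemma:point}, $V$ is transverse to all
sufficiently small circles $\{|z|=\mathrm{const}\}$. In the situation of
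Proposition~\ref{prop:end}, it is transverse to the circles
$\{s=\mathrm{const}\}$ for $|s|$ sufficiently large.
\end{lemma}

\begin{proof}
In the first case let $Y=\rho\,\p_\rho$, where $\rho=|z|$, and put
$\sigma=\ell$. In the second let $Y=\p_s$. In both cases $\sigma\neq0$, and as
we approach the point or puncture, $h$ is nonzero and
$$
dh(Y)=\sigma h+o(|h|),\qquad d(\vartheta\circ v)(Y)\to0 .
$$
Since $\pi\p_\vartheta=O(|\zeta|)$, it follows that
$$
\pi Tv\,(Y)=\sigma\,\pi R\circ v+o(|h|)
=\pi Tv\,(\sigma V)+o\big(|\pi Tv\,(V)|\big).
$$
As $\pi Tv$ is conformal, the angle between $Y$ and $\sigma V$ tends to zero,
while the angle between $Y$ and the circles tends to a right angle.
\end{proof}

\begin{prop}
\label{prop:count}
Let $\tilde v=(b,v)$ be a finite energy surface for which $v$ is an immersion,
and let $P\subset\overline\Sigma$ be a compact subsurface with
$\bar v(P)\subset N$. Assume each component of $\p P$ is either a smooth circle
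in $\dot\Sigma$ transverse to~$V$, or the circle at a puncture asymptotic to a
nondegenerate cover of~$\gamma$. Then
$$
\chi(P)=\#\{p\in P\cap\dot\Sigma : v(p)\in\gamma\}.
$$
If $P\subset\dot\Sigma$, this number also equals the total winding number of $h$
along~$\p P$.
\end{prop}

\begin{proof}
Cut off each end along a circle from Lemma~\ref{lemma:transverse}. This changes
neither side of the formula, and makes $V$ transverse to the whole boundary. By
the same lemma, $V$ is transverse to small circles around each of its zeros, so
each zero has index~$+1$. The formula is now the Poincar\'e--Hopf theorem. (It
does not matter on which boundary components $V$ points inward, as circles have
Euler characteristic zero.) For the last claim, each zero of $h$ has local
degree $+1$ by Lemma~\ref{lemma:point}.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Immersed projections}

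Assume for now only that the $u_k$ are immersions. Let $Z\subset\Sbar$ be the
union of $\Theta$ with the set of points at which $u$ is not immersed. Thus $Z$
consists of $\Theta$, the trivial components, and finitely many further points.
Call a connected component of $Z$ a \emph{neck} if it is a single boundary or
breaking circle, or the closure of a chain of trivial cylinders in consecutive
levels, carrying no nodal points. We will show that every component of $Z$ is a
neck.

Fix a component $K$ of~$Z$. Each of its pieces is mapped by $\bar u$ to a point
or onto a periodic orbit, and $K$ is connected, so $\bar u(K)$ is itself a point
or a periodic orbit. In the first case let $\gamma$ be a short orbit segment
through this point, and in the second let $\gamma$ be the simply covered orbit
with image~$\bar u(K)$. Choose a tube $N$ around~$\gamma$.

The nontrivial components meet $K$ in finitely many points and ends. Enlarge $K$
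at each of these by a small disk or collar, bounded by one of the circles of
Lemma~\ref{lemma:transverse}. The result is a compact connected surface
$P\subset\Sbar$ with $\chi(P)=\chi(K)$ and $\bar u(P)\subset N$, such that $V$
is transverse to $\p P\setminus\p\Sbar$.

For large $k$ there are orbits or orbit segments $\gamma_k$ of $X_k$ converging
to $\gamma$ in~$C^\infty$; in the periodic case this uses nondegeneracy. We can
choose tubes $N_k$ around them, defined using~$\hH_k$, whose coordinates
$(\vartheta_k,\zeta_k)$ converge to $(\vartheta,\zeta)$. Let $V_k$ be the
corresponding vector fields for~$u_k$.

\begin{prop}
\label{prop:neck}
$K$ is a neck, and for large~$k$, $u_k(P\cap\dot\Sigma)$ is disjoint
from~$\gamma_k$.
\end{prop}

\begin{proof}
We check that Proposition~\ref{prop:count} applies to $\tilde u_k$ and $P$ for
large~$k$. Uniform convergence gives $\bar u_k(P)\subset N_k$. Along
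$\p P\setminus\p\Sbar$ we have $V_k\to V$, so $V_k$ is transverse to these
circles. On a boundary circle of $\Sbar$ contained in~$P$, the map $\bar u_k$
parametrizes a periodic orbit of $X_k$ close to some~$\gamma^m$. Since
$\gamma^m$ is nondegenerate, the implicit function theorem shows that this orbit
is $\gamma_k^m$ and is nondegenerate. Hence
\begin{equation}
\label{eqn:count}
\chi(K)=\chi(P)=\#\{p\in P\cap\dot\Sigma : u_k(p)\in\gamma_k\}\ge0 .
\end{equation}

Suppose $K$ contains a trivial component. Then $K$ is a union of closures of
trivial components~$\dot S_i$, and $\chi(K)=\sum\chi(\dot S_i)$. By
\eqref{eqn:stable} and \eqref{eqn:count}, all of them are trivial cylinders
without nodal points. So $K$ is a neck.

Otherwise $K$ is a single point or a single circle of~$\Theta$, and we must
exclude points and nodal circles. In these two cases $P\subset\dot\Sigma$, so
$\chi(P)$ is the winding number of $\zeta_k\circ u_k$ along~$\p P$. For large
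$k$ this is the winding number of $\zeta\circ u$, which we read off from
Lemma~\ref{lemma:point}. If $K$ is a point of order~$\ell$, we get $1=\ell$, so
$u$ is immersed there, contrary to the definition of~$Z$. If $K$ is a nodal
circle joining points of orders $\ell_1$ and~$\ell_2$, we get
$0=\ell_1+\ell_2\ge2$, which is absurd.

Thus $K$ is a neck. Then $\chi(K)=0$, and \eqref{eqn:count} gives the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immersed}]
Since $Z$ is a union of necks, there are no nodes, every trivial component is a
trivial cylinder, and $u$ is an immersion on every other component.

A breaking orbit whose neck meets $\p\Sbar$ is trivial. So the neck $K$ of a
nontrivial breaking orbit $\gamma^m$ joins a positive end of a nontrivial
component to a negative end of another. Let their slopes be $(m,w_+)$ and
$(m,w_-)$. For large~$k$, the function $\zeta_k\circ u_k$ has no zeros on the
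annulus~$P$, and it winds $w_+$ and $w_-$ times along the two boundary circles,
both oriented in the direction of~$\gamma$. Hence $w_+=w_-=:w$, and
\eqref{eqn:winding} gives
\begin{equation}
\label{eqn:even}
\muCZ^\Phi(\gamma^m)=2w .
\end{equation}
In particular, $\gamma^m$ is even.
\end{proof}

\subsection{Embedded projections}

Now assume the $u_k$ are embeddings. Let $\dot S\subset\Sbar$ be the union of
the domains of the nontrivial components, and let $\oO\subset M$ be the union of
their asymptotic orbits. We know that $u|_{\dot S}$ is an immersion transverse
to~$X$.

\begin{lemma}
\label{lemma:touch}
If $p,q\in\dot S$ and $u(p)=u(q)$, then $p$ and $q$ have neighborhoods whose
images under $\tilde u$ differ by an $\RR$--translation. Moreover,
$u(\dot S)\cap\oO=\emptyset$.
\end{lemma}

\begin{proof}
Assume $p\ne q$, take small disjoint disks $D_p$ and $D_q$ around them, and
translate $\tilde u|_{D_q}$ so that it meets $\tilde u|_{D_p}$ at these points.
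If this intersection were isolated, then by positivity of intersections, some
translates of $\tilde u_k|_{D_p}$ and $\tilde u_k|_{D_q}$ would meet for
large~$k$. This is impossible because $u_k$ is injective. So the two disks
coincide near the intersection point.

Next suppose $u(p)$ lies on an orbit $\gamma\subset\oO$. Then $\gamma$ crosses
$u(D_p)$ transversely. On an end asymptotic to a cover of~$\gamma$, the loops
$u(s,\cdot)$ converge to that cover in~$C^1$, so they also cross $u(D_p)$
transversely for large~$|s|$. This contradicts the first claim.
\end{proof}

\begin{lemma}
\label{lemma:injective}
Every nontrivial component is nicely embedded. Two nontrivial components either
have disjoint projections, or agree up to parametrization and
$\RR$--translation.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:touch}, $u:\dot S\to M\setminus\oO$ is a proper immersion,
and all of its local branches through a given point coincide. Its image $L$ is
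therefore an embedded surface, and $u:\dot S\to L$ is a finite covering.

Suppose two distinct points $p,q$ in the same fiber are joined by a path
in~$\dot S$. Let $C\subset L$ be the image of this path, and let
$\widehat C\subset\dot S$ be the preimage of~$C$, a compact set. Since $u$ is
transverse to $X$ and $u_k\to u$ in $C^1$ near~$\widehat C$, the implicit
function theorem gives, for large~$k$, continuous maps
$\psi_k:\widehat C\to\dot S$ and $f_k:\widehat C\to\RR$ with
$$
u_k(\psi_k(z))=\varphi_X^{f_k(z)}(u(z)),
$$
where $\psi_k$ converges uniformly to the inclusion. Distinct points in a fiber
over $C$ are a definite distance apart, so for large $k$ they have distinct
images under~$\psi_k$. As $u_k$ is injective, they then have distinct
heights~$f_k$. Number the points of each fiber in order of height. This
numbering is locally constant on $\widehat C$ and differs at $p$ and~$q$, a
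contradiction.

Hence $u$ maps each component of $\dot S$ diffeomorphically onto a component
of~$L$. If two components have the same image, Lemma~\ref{lemma:touch} shows
that the resulting diffeomorphism between them is holomorphic, and that their
$\RR$--coordinates differ by a constant.
\end{proof}

\begin{lemma}
\label{lemma:torus}
Let $\gamma\subset\oO$ be a simply covered orbit. All ends of nontrivial
components asymptotic to covers of $\gamma$ have the same slope $(m,w)$, and
$m$ and $w$ are relatively prime.
\end{lemma}

\begin{proof}
Translates have the same slopes, so by Lemma~\ref{lemma:injective} we may
discard some components and assume $u$ is injective on~$\dot S$. On each of the
ends in question, $|h|\to0$ and $\p_s\log|h|\to\sigma\ne0$. For small
$\delta>0$, the equation $|h(s,t)|=\delta$ therefore defines a loop $s=s(t)$ far
out on the end. Its image is a simple closed curve in the torus
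$\{|\zeta|=\delta\}$, whose homology class is the slope of the end, and
different ends give disjoint curves. Essential simple closed curves in a torus
represent primitive classes, and disjoint ones represent the same class up to
sign. The signs agree because $m>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (1) and (2) of Definition~\ref{defn:nice} follow from
Theorem~\ref{thm:immersed} and Lemma~\ref{lemma:injective}. If $\dot S$ is
empty, then $\tilde u$ is a single chain of trivial cylinders and there is
nothing more to prove. Otherwise each trivial cylinder lies in a neck attached
to an end of a nontrivial component, and has the same orbit as that end.

Condition (3) now holds for two nontrivial components by
Lemma~\ref{lemma:injective}, and for a nontrivial component and a trivial
cylinder by Lemma~\ref{lemma:touch}. It holds for two trivial cylinders by
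Lemma~\ref{lemma:torus}: if their projections meet, they cover the same simply
covered orbit, and they do so with the same multiplicity.

For (4), let $\gamma^m$ be a nontrivial breaking orbit, with $\gamma$ simply
covered. It is even, so $\gamma$ is hyperbolic, and \eqref{eqn:even} becomes
$$
m\,\muCZ^\Phi(\gamma)=2w .
$$
Since $m$ and $w$ are relatively prime, $m$ is $1$ or~$2$. If $m=2$, then
$\muCZ^\Phi(\gamma)=w$ is odd, so $\gamma^2$ is bad.
\end{proof}

We close by indicating how the refinements in \cite{Wendl} relate to this proof.

\begin{remark}
The generic statement \cite[Theorem~2]{Wendl} follows by the same index count as
there. Suppose the $\tilde u_k$ have genus zero, and have either index~$1$ and
one even puncture, or index~$2$ and none. Suppose also that $J$ is generic, so
that nicely embedded punctured curves have index at least~$1$. The index is
additive and vanishes on trivial cylinders, and each level of the stable
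building $\tilde u$ contains a nontrivial component. So either $\tilde u$ is a
single nicely embedded curve, or its index is $2$ and it has two levels, each
with one nontrivial component, of index~$1$. As the genus is zero, these two
components share exactly one breaking orbit, and it is the only even orbit of
each. Their even punctures have opposite signs, so they are not translates of
each other, and their projections are disjoint.
\end{remark}

\begin{remark}
Wendl obtains Theorem~\ref{thm:main} from a version with asymptotic constraints
\cite[Theorem~3]{Wendl}, which makes two further assertions. One is that the
constraints pass to the limit. This is a general property of the convergence
\cite[\S5]{Wendl}, which we neither use nor reprove. The other is that the
nontrivial components have constrained normal Chern number zero, meaning that
each end has the extremal winding number its constraint allows. At nontrivial
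breaking orbits this is \eqref{eqn:even}. Any other end is attached to a neck
that meets~$\p\Sbar$, so by Proposition~\ref{prop:neck} it has the same winding
number as the corresponding end of~$\tilde u_k$, which is extremal by the
hypothesis of that theorem.
\end{remark}

\end{document}
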